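\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\gd{\dot{\mathfrak g}}\def\hd{\dot{\mathfrak h}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fn{\mathfrak n}\def\fm{\mathfrak m}
\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fz{\mathfrak z}\def\fg{\mathfrak g}
\def\LL{\mathfrak L}\def\GG{\mathcal G}\def\UU{\mathcal U}\def\MM{\mathcal M}
\def\om{\omega}\def\sg{\sigma}\def\ga{\gamma}\def\ph{\varphi}
\def\Ad{\operatorname{Ad}}\def\Aut{\operatorname{Aut}}\def\End{\operatorname{End}}
\def\ad{\mathrm{ad}}
\begin{document}

\centerline{\bf ALMOST COMPACT REAL FORMS}
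\centerline{\bf OF LIE TORI OF NULLITY TWO}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\centerline{\bf ABSTRACT}
We extend Cartan's classification of real forms to nullity two. Let $L$
be a centerless Lie torus of nullity two, of any twisted or untwisted
type, which is finitely generated over its centroid. An almost compact
real form of $L$ determines a topological bundle of real simple Lie
algebras over the $2$-torus. We prove that this bundle is a complete
invariant, and that every bundle with the right complexification occurs.
In particular the compact form of $L$ is unique. In contrast with the
finite dimensional and affine cases, a real form need not have a Cartan
decomposition. The only obstruction is a Chern number, and it gives rise
to infinite series of real forms which are not multiloop algebras.

\vspace{5mm}\setcounter{section}{-1}
\section{\bf Introduction}
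The Lie algebras now called generalized reductive (GRLAs), and among them
the extended affine Lie algebras (EALAs), go back to the work of
H\o egh-Krohn and Torr\'esani [HK-T] on gauge algebras over a torus; see
[AABGP]. Azam [A] proved that the core of a GRLA, modulo its center, is a
direct sum of centerless Lie tori. This is a theorem about complex Lie
algebras. Gauge algebras, and the algebras which have unitary
representations, are real forms of them, and one would like to know these
real forms. A conjugation permutes the summands in Azam's decomposition.
Two summands which are exchanged contribute a complex Lie torus regarded as
a real algebra, so the problem is to find the real forms of a single Lie
torus.

In nullity zero this was done by Cartan. In nullity one the real forms are
either almost split or almost compact, and the latter were classified by
Ben Messaoud and Rousseau [BR]. Heintze and Gro\ss\ [HG] gave a second
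treatment and showed that the smooth and the algebraic classifications
agree. In both nullities the compact form is unique and every real form
has a Cartan decomposition. Nullity two is the case of Saito's elliptic
root systems [Sa]. Here the complex algebras were classified by Allison,
Berman and Pianzola [ABP]; see also [GP]. Compact forms of certain root
graded algebras were studied by Gao [G], but we know of no classification
of real forms, and no uniqueness theorem for compact forms, in nullity two.
The usual method, which starts from a Cartan subalgebra stable under the
conjugation and leads to a loop realization, cannot give all the forms, as
we shall see.

In Section 1, we define the almost compact real forms $\LL$ of a centerless
Lie torus $L$ of nullity two which is finitely generated over its centroid
(fgc for short). We attach to $\LL$ a bundle $E(\LL)$ of real simple Lie
algebras over the $2$-torus.

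In Section 2, we regard $L$ as a family of affine algebras depending on a
variable $y$. Using Birkhoff factorization we put a conjugation in a
standard position, at the cost of poles in $y$. In Section 3, we prove a
strong approximation theorem for real forms of loop groups, which allows us
to remove the poles lying off the unit circle. The normal subgroup argument
used there is modelled on the Kneser--Platonov proof for algebraic groups.

In Section 4, we prove the main result (Theorem \ref{main}): {\it two almost
compact real forms are isomorphic if and only if their bundles are, and
every real form of the bundle of $L$ comes from a real form of $L$.} For
the poles on the unit circle we combine approximation with interpolation of
jets, in the spirit of the tight approximation of Benoist and Wittenberg
[BW]. The closest results we know over real surfaces concern vector
bundles; see Lerbet [L] for rank two. Our theorem applies to all simple
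types, and it concerns isomorphisms given by Laurent polynomials, with no
denominators.

In Section 5, we deduce that the compact form is unique. We then show that
$\LL$ has a Cartan decomposition if and only if it is a real multiloop
algebra, and that this happens if and only if a Chern number vanishes
(Theorem \ref{cartan}). We end with explicit lists.

Since automorphisms lift uniquely, the results hold also for the universal
central extension of $L$. We do not treat real forms which are not almost
compact, nor the extension of conjugations from the core to a whole GRLA.
We also leave out the one family of nullity two which is not fgc, namely
$\mathfrak{sl}_n$ over a quantum torus whose parameter is not a root of unity.

\vspace{5mm}
\section{\bf Lie tori of nullity two and their real forms}
Let $\gd$ be a finite dimensional complex simple Lie algebra with Cartan
subalgebra $\hd$. Let $G\subseteq SL(V)$ be its simply connected group and
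$T$ the maximal torus with Lie algebra $\hd$. The loop algebra
$\fa=\gd\otimes\C[x^{\pm1}]$ has affine Chevalley generators $e_i,f_i$
$(i\in I)$. Let $\fb^+$ (resp. $\fb^-$) be the subalgebra generated by $\hd$
and the $e_i$ (resp. the $f_i$).

Let $\sg$ be a diagram automorphism of $\fa$, of order $m$, which is not
transitive on $I$. Put $\zeta=e^{2\pi i/m}$ and $R=\C[x^{\pm1},y^{\pm1}]$. Define an
automorphism $\ga$ of $\gd\otimes R=\fa\otimes\C[y^{\pm1}]$ by
$\ga(a\otimes y^k)=\zeta^{-k}\sg(a)\otimes y^k$, and set
\begin{equation}\label{L}
L=(\gd\otimes R)^\ga .
\end{equation}
By [ABFP] and [ABP, Sections 8 and 10], every fgc centerless Lie torus of
nullity two is isomorphic to an algebra (\ref{L}). {\it From now on $L$ is
such an algebra.} The map $\ga$ is semilinear over a translation of order
$m$ of $(\C^\times)^2$. The centroid of $L$ is $B=R^\ga$, a Laurent
polynomial ring in two variables, and $L\otimes_BR=\gd\otimes R$. We write
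$\T$ for the unit circle and $X=\T^2/\langle\ga\rangle$. The fibres of $L$
form a bundle $E(L)$ of complex Lie algebras over the torus $X$.

A real form $\LL$ of $L$ is the fixed algebra of an antilinear involution
$\om$, and $\om$ acts on $B$ and on its maximal spectrum $(\C^\times)^2/\langle\ga\rangle$.

\begin{DEF}
We call $\LL$ {\it almost compact} if the set of points of the maximal
spectrum fixed by $\om$ is nonempty and compact. The fibres of $\LL$ at these
points form a bundle $E(\LL)$ of real Lie algebras, each a real form of $\gd$.
We call $\LL$ {\it compact} if moreover these fibres are compact.
\end{DEF}

The condition says that $\om$ sends each monomial $z^\lambda\in B$ to
$\chi(\lambda)z^{-\lambda}$, where $\chi$ is a positive character. Now $L$ is
graded by the principal degree and the degree in $y$. Conjugating $\om$ by
an automorphism which is scalar on the homogeneous spaces, we may assume
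$\chi=1$. Then $E(\LL)$ is a bundle over $X$, and the centroid of $\LL$ is
the ring $A$ of real trigonometric polynomials on $X$.

Accordingly, by a {\it conjugation} we shall mean an antilinear involution of
the Lie algebra $\gd\otimes R$ which commutes with $\ga$ and is semilinear over
$$r\mapsto\bar r,\qquad \bar r(x,y)=\overline{r(1/\bar x,1/\bar y)}.$$
An example is the conjugation $\om_c$ with $\om_c(e_i)=-f_i$. Its real form
is compact.

Since $\Aut(\gd)=\Aut(G)$, both $\ga$ and a conjugation $\om$ act on the
points of $G$ in the various rings of functions used below. Put
$$S=C^\infty(\T^2),\qquad\GG=G(R)^\ga,\qquad\GG^\infty=G(S)^\ga .$$
For $\ph\in\GG^\infty$ we have
\begin{equation}\label{P}
\Ad(\ph)^{-1}\om\Ad(\ph)=\Ad(P_\ph)\,\om,\quad\hbox{where}\quad
P_\ph=\ph^{-1}\om(\ph).
\end{equation}
Note that $\om(P_\ph)=P_\ph^{-1}$, and that $P_{v\ph}=P_\ph$ if and only if
$\om(v)=v$. Continuous and smooth bundles over $X$ have the same
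classification, and we pass freely between them.

Let $\mathbf G$ be the simply connected group scheme over $B$ with Lie algebra
$L$, so that $\mathbf G(B)=\GG$. It is isotropic. Serre's Conjecture II for
function fields of complex surfaces ([CTGP], [dJHS]) says that every
$\mathbf G$-torsor is generically trivial. By Stavrova [S], a generically trivial
torsor under an isotropic simple group over a Laurent polynomial ring of
characteristic zero is trivial. Thus
\begin{equation}\label{H1}
H^1_{\mathrm{et}}(B,\mathbf G)=1 .
\end{equation}

\begin{lem}\label{compare}
(i) Let $L'$ be a twisted form of $\gd$ over $B$ and let
$\psi:E(L')\to E(L)$ be a smooth isomorphism over $X$. Then
$\psi=\Ad(\ph)\circ a$ for some $\ph\in\GG^\infty$ and some $B$-isomorphism
$a:L'\to L$.

(ii) If $P\in\GG^\infty$ and $\Ad(P)$ is given by Laurent polynomials, then
$P\in\GG$.
\end{lem}

\begin{proof}
The torus $X$ is a deformation retract of the complex points of
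$\operatorname{Spec}B$. Hence finite \'etale covers of $\operatorname{Spec}B$,
and \'etale cohomology with finite coefficients, can be computed on $X$. This
gives (ii), since $P$ is a section over $X$ of the finite cover of lifts of
$\Ad(P)$.

For (i), let $\mu$ be the center of $\mathbf G$. The finite cover
$\operatorname{Isom}(L',L)/\mathbf G_\ad$ has a section given by $\psi$. So
$\psi$ is a section over $X$ of an algebraic $\mathbf G_\ad$-torsor contained in
$\operatorname{Isom}(L',L)$. The class of this torsor in
$H^2_{\mathrm{et}}(B,\mu)=H^2(X,\mu)$ is zero. So it comes from a
$\mathbf G$-torsor, and by (\ref{H1}) it has an algebraic section $a$. The
obstruction to lifting $\psi a^{-1}$ to $\GG^\infty$ lies in
$H^1(X,\mu)=H^1_{\mathrm{et}}(B,\mu)$. By (\ref{H1}), $\mathbf G_\ad(B)$ maps
onto this group, so a change of $a$ removes the obstruction.
\end{proof}

\vspace{5mm}
\section{\bf Standard position for a conjugation}
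For a commutative $\C$-algebra $D$, put $G_D=G(D[x^{\pm1}])$. Let $U^+_D$ be the
group of $g\in G(D[x])$ such that $g(0)$ lies in the positive maximal unipotent
subgroup of $G$. Define $U_D^-\subseteq G(D[x^{-1}])$ in the opposite way, and let
$\Omega_D=U_D^+T(D)U_D^-$ be the big cell. The three factors of an element of
$\Omega_D$ are unique.

We use the following standard facts for a field $D$ (see [St], [T], [Ku]).
The group $G_D$ is generated by the elements $\exp(ae_i)$ and $\exp(af_i)$,
$a\in D$. The groups $U_D^\pm$ are generated by real root subgroups, and the
normalizer of $\fb^-\otimes D$ is $T(D)U_D^-$. Every element of $G_D$ lies in
$G(D[x])x^\lambda G(D[x^{-1}])$ for some cocharacter $\lambda$ of $T$. The first
fact also holds when $D$ is Artinian local, since the kernel of reduction to the
residue field lies in the big cell of $G$.

Put $K=\C(y)$, and let $O\subset K$ be the ring of functions without poles on
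$\T$. Poles are only counted in $\C^\times$, and $g\in G_K$ is {\it regular} at
$y_0$ if its coefficients have no pole there. If $F=\C((y-y_0))$, we make $G_F$ a
topological group by taking the congruence subgroups modulo $(y-y_0)^n$ as a basis of
neighborhoods of $1$. The words ``close at $y_0$'' refer to this topology.

\begin{lem}\label{cell}
(i) Let $D$ be a domain and $\fm$ an ideal with $D/\fm=\C$. If $k\in G_D$
reduces to an element of $\Omega_\C$, then $k\in\Omega_{D[1/f]}$ for some
$f\notin\fm$.

(ii) If $k\in G_\C$ is near $1$ in $C^\infty(\T,G)$, then $k\in\Omega_\C$ and its
three factors are uniformly near $1$.
\end{lem}

\begin{proof}
(i) The $D$-module $V_D[x^{\pm1}]/(kV_D[x^{-1}]+xV_D[x])$ is finitely generated
and vanishes modulo $\fm$. After inverting some $f\notin\fm$ it is zero. So there is
a matrix $M$ over $D[x^{-1}]$ such that $kM$ is polynomial in $x$ with constant term $1$.
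Over the fraction field write $k=k_+x^\lambda k_-$. The vanishing of the module
shows that $\lambda$ has no negative weight on $V$, so $\lambda=0$. We may take
$k_+(0)=1$. Then $k_-M=k_+^{-1}kM$ must be $1$, so $k_\pm$ have coefficients in $D$.
Finally, $k_-(\infty)$ lies in the big cell of $G$ modulo $\fm$, and that cell is open.

(ii) The inverse function theorem in the group of loops with absolutely convergent
Fourier series gives a factorization $k=u_+tu_-$ near $1$ (see [PS, Chapter 8]).
Since $u_+=ku_-^{-1}t^{-1}$ has degree bounded above, it is polynomial. So is $u_-$.
\end{proof}

Let $J\subset I$ be an orbit of $\sg$. As $J\ne I$, the $e_i,f_i$ with $i\in J$
generate a finite dimensional semisimple algebra $\fm_J$. We denote by $\fn_J^\pm$
its subalgebras generated by the $e_i$ and by the $f_i$.

\begin{lem}\label{interp}
Let $Y\subset\C^\times$ be finite and stable under multiplication by $\zeta$, and let
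$y_1,\dots,y_r$ represent its orbits. Given $k_j\in G_{\C((y-y_j))}$, there is
$g\in G_K^\ga$ which is regular outside $Y$ and arbitrarily close to $k_j$ at each
$y_j$. Given $k_j\in G_{\C[y]/(y-y_j)^n}$, there is $g\in\GG$ which reduces to
each $k_j$.
\end{lem}

\begin{proof}
By symmetry and the generation statement we may assume that $k_1=\exp(ae_i)$ and
that the other $k_j$ are $1$. Choose $a_0\in K$ regular outside $Y$, close to $a$ at
$y_1$ and close to $0$ at the other points of $Y$. In the second case choose
$a_0\in\C[y]$. The element $\sum_l\ga^l(a_0e_i)$ lies in some $\fn_J^+\otimes K$, so
it is nilpotent. Let $g$ be its exponential.
\end{proof}

\begin{lem}\label{dense}
Let $0\ne s\in\C[y^{\pm m}]$ have all its zeros on $\T$, and let $\ph\in\GG^\infty$
satisfy $\ph-1\in s(\End V\otimes S)$. Then there is $g\in\GG$ with
$\ph g^{-1}=\exp(s\eta)$, where $\eta\in(\gd\otimes S)^\ga$ is arbitrarily small in
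the $C^\infty$ topology.
\end{lem}

\begin{proof}
Call $\ph$ admissible if it satisfies the hypothesis. We first write $\ph$ as a
product of admissible elements uniformly near $1$. Near the zeros of $s$ we have
$\ph=\exp\xi$ with $\xi$ divisible by $s$. For an invariant cutoff function $\rho$,
the element $\ph_1=\exp(\rho\xi)$ is such a product. The section $\ph\ph_1^{-1}$ is
$1$ near the zeros of $s$. As $X$ is a surface and $\pi_1(G)=\pi_2(G)=0$, it is
homotopic to $1$ through sections with the same property. Subdivide the homotopy.

By Lemma \ref{interp}, $\GG$ maps onto $G$ at each point of $\T^2$. So the values of the
nilpotent elements of $L$ at that point span a nonzero $G$-stable subspace, which
is $\gd$. By compactness, finitely many nilpotent $n_1,\dots,n_r\in L$ span at every
point. The map $(t_j)\mapsto\prod\exp(t_jn_j)$ is then a submersion at $0$ on each
fibre. It has a right inverse near $1$ which is holomorphic on the fibres, depends
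smoothly on the point of $X$, and sends $1$ to $0$. Applied to an admissible element near
$1$, this right inverse gives functions $t_j$ divisible by $s$.

Hence $\ph$ is a product of elements $\exp(sfn)$ with $f\in S^\ga$ and $n\in L$
nilpotent. To obtain $g$, replace each $f$ by a long partial sum of its Fourier series.
\end{proof}

Let $\theta$ be an involution of $\fa\otimes K$ which is semilinear over $r\mapsto\bar r$
and commutes with $\ga$. We call $\theta$ {\it standard} if it exchanges
$\fb^+\otimes K$ and $\fb^-\otimes K$. It then preserves their intersection
$\hd\otimes K$, and so
\begin{equation}\label{std}
\theta(e_i)=c_if_{\pi(i)},\qquad\theta(f_i)=c_i^{-1}e_{\pi(i)}\qquad(c_i\in K^\times).
\end{equation}
Here $\pi$ is a symmetry of the diagram with $\pi^2=1$ and $\pi\sg=\sg\pi$. Thus $\theta$
exchanges $U_K^\pm$, and it acts on $T$ through an automorphism of the cocharacter
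lattice and complex conjugation.

\begin{pro}\label{standard}
Let $\om$ be a conjugation and $y_0\in\T$. There is $h\in G_K^\ga$, regular at $y_0$,
such that $\theta=\Ad(h)^{-1}\om\Ad(h)$ is standard.
\end{pro}

\begin{proof}
Put $D=\C[y^{\pm1}]$. The map $\om\om_c$ is an $R$-linear automorphism of
$\gd\otimes R$. Since $\operatorname{Pic}R=0$, it is a product of an element of
$\Ad G(R)$, an element of $T_\ad(R)$ and a diagram automorphism of $\gd$. The last
two factors move $\fb^-\otimes D$ by an element of the affine Weyl group. Hence
$\om(\fb^+\otimes D)=\Ad(k)(\fb^-\otimes D)$ for some $k\in G(R)$.

Specialize at $y_0$ and write $k(y_0)=\prod_j\exp(n_j)$ with $n_j\in\fa$ nilpotent.
Consider
$$\Big(\prod_j\exp(t_jn_j)\Big)^{-1}\prod_j\exp\big(t'_j\,\om(n_j)\big)\,k(y_0).$$
This equals $1$ when all $t_j=1$ and all $t'_j=0$. By Lemma \ref{cell}(i) it lies in
$\Omega_\C$ for $(t,t')$ in a nonempty Zariski open set. That set contains a point
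with $t'=\bar t$. So by Lemma \ref{interp} there is $g\in\GG$ such that $g^{-1}\om(g)k$
lies in the big cell at $y_0$.

By Lemma \ref{cell}(i), $g^{-1}\om(g)k\in uT(K)U_K^-$ with $u\in U^+_K$ regular at $y_0$.
Then $\Ad(u)(\fb^-\otimes K)$ is the image of $\fb^+\otimes K$ under
$\Ad(g)^{-1}\om\Ad(g)$. It is therefore $\ga$-stable, and since it determines $u$ we get
$\ga(u)=u$. Take $h=gu$.
\end{proof}

We shall use the following consequence of the uniqueness of factors. Suppose that
$P'=p_+tp_-\in\Omega_K$ satisfies $\theta(P')=P'^{-1}$. Then $p_-=\theta(p_+)^{-1}$ and
$\theta(t)=t^{-1}$. If $P=hP'h^{-1}$, it follows that
\begin{equation}\label{solve}
t=t_1\theta(t_1)^{-1},\quad g=h(p_+t_1)^{-1}h^{-1}
\quad\Longrightarrow\quad g^{-1}\om(g)=P .
\end{equation}
Here $t_1$ may be any $T$-valued function, rational or not.

\vspace{5mm}
\section{\bf Strong approximation}
We begin with a group of rank one. Let $*$ be the antilinear involution of $\C(w)$ with
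$w^*=\epsilon/w$, where $\epsilon=\pm1$. For $0\ne c=c^*\in\C(w)$, put
$$SU_c=\left\{\begin{pmatrix}p&q\\-cq^*&p^*\end{pmatrix}\;\Big|\;p,q\in\C(w),\
pp^*+cqq^*=1\right\}.$$

\begin{lem}\label{su2}
Let $0<|w_0|<1$, $w_1=\epsilon/\bar w_0$, $F=\C((w-w_0))$ and $a\in F^\times$. Let $b$ be a
polynomial which does not vanish at $w_0$ or $w_1$. Then $SU_c$ contains elements which
are regular outside $\{w_0,w_1\}$, congruent to $1$ modulo $b$, and arbitrarily close at
$w_0$ to $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$.
\end{lem}

\begin{proof}
Let $\nu$ be the valuation of $F$ and fix $n>0$. Choose $q\in\C(w)$ such that $q$ and
$cq^*$ are regular and divisible by $b$ outside $\{w_0,w_1\}$, and such that
$$\nu(q)=\nu(a),\qquad \nu(z)\ge n,\quad\hbox{where }z=cqq^*.$$
The last condition holds if $q$ vanishes to high order at $w_1$. As $z=z^*$, it is a
Laurent polynomial.

We may assume that $1-z=pp^*$ for a Laurent polynomial $p$. If $\epsilon=1$, multiply $q$ by a
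small constant so that $z<1$ on $\T$, and apply the Fej\'er--Riesz theorem. If
$\epsilon=-1$, then $*$ has no fixed point on $\C^\times$ and the zeros of $1-z$ come in
pairs. So $1-z=\pm pp^*$, and the sign is absorbed by $ww^*=-1$. In both cases
$\nu(p)=\nu(p^*)=0$.

For $r=\lambda w^{2j}$ with $|\lambda|=1$ and $j\in\Z$, the matrix
$$u_r=\begin{pmatrix}1-2z&2rpq\\-2c(rpq)^*&1-2z\end{pmatrix}$$
belongs to $SU_c$ and satisfies the regularity and congruence conditions. It lies in the
group $H_n$ of matrices $(a_{ij})\in SL_2(F)$ with
$$\nu(a_{11}-1),\ \nu(a_{22}-1)\ge n,\qquad\nu(a_{12})\ge\nu(a),\qquad
\nu(a_{21})\ge n-\nu(a).$$
On $H_n$ the entry $a_{12}$ is additive, modulo elements of valuation at least $\nu(a)+n$.
The sums of elements $r$ fill out $\C[w^{\pm2}]$, which is dense in the valuation ring of $F$.
So some product of matrices $u_r$ has $\nu(a_{12}-a)\ge\nu(a)+n$. Let $n\to\infty$.
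\end{proof}

Now let $\theta$ be standard. The group $\Delta=\langle\ga,\theta\rangle\cong\Z/m\times\Z/2$
acts faithfully on $K$, and freely on $\C^\times\setminus\T$. Fix $y_0$ with $0<|y_0|<1$.
Let $Y_0$ be its orbit and $F=\C((y-y_0))$. Put $\UU=G_K^\Delta$. For a polynomial $b$
without zeros on $Y_0$, let $\UU_b$ be the group of those $u\in\UU$ which are regular outside
$Y_0$ and congruent to $1$ modulo $b$.

\begin{thm}\label{strong}
For every $b$, the group $\UU_b$ is dense in $G_F$.
\end{thm}

\begin{proof}
Let $N$ be the intersection, over all $b$, of the closures of the $\UU_b$ in $G_F$. Given
$v\in\UU$ and $b$, we have $v\UU_{b'}v^{-1}\subseteq\UU_b$ as soon as $b'/b$ clears the poles of $v$ and
$v^{-1}$ outside $Y_0$ twice over. Hence the closure of $\UU$ normalizes $N$.

Let $J$ be an orbit of $\sg$ and $i\in J$. We claim that the closure of $\UU$ contains
$\exp(Fe_i)$ and $\exp(Ff_i)$, and that $N$ contains a real root subgroup of $G_F$.
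There are two cases.

Suppose $\pi(J)\ne J$. Let $a\in F$. Choose $a_0\in K$ close to $a$ at $y_0$, close to $0$ at
the other points of $Y_0$, regular outside $Y_0$, and vanishing to high order at the zeros of $b$
and at the poles of the $c_j$ outside $Y_0$ and at their translates under $\Delta$. Put $n=\sum_l\ga^l(a_0e_i)$. Then
$n\in\fn^+_J\otimes K$ and $\theta(n)\in\fn^-_{\pi(J)}\otimes K$. These commute, since $J$ and
$\pi(J)$ are disjoint. So $\exp(n+\theta(n))$ lies in $\UU_b$, and it is close to $\exp(ae_i)$ at
$y_0$. The same works for $f_i$, and both claims follow.

Suppose $\pi(J)=J$. Let $M_J$ be the simply connected group of $\fm_J$. Then $M_J(K)^\Delta$ is the
group of rational points of a connected semisimple group over $K^\Delta$. This field is the
function field of a real curve, and its completion at the place below $y_0$ is $F$. Connected linear
groups over such fields satisfy weak approximation ([CT], [Sc]; see also [BW, Theorem 7.17]).
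So $M_J(K)^\Delta$ is dense in $M_J(F)$, which gives the first claim.

For the second, let $\beta$ be the highest root of one connected component of $J$, and let
$\mathfrak s$ be the corresponding $\mathfrak{sl}_2$, with root vectors $e,f$. The group
$\langle\ga\rangle$ permutes the components transitively. So the $\Delta$-translates of
$\mathfrak s\otimes K$ are $\ga^l(\mathfrak s\otimes K)$, $0\le l<r$, where $r$ is the number of
components, and they commute with each other.

Let $\Delta_0$ be the stabilizer of $\mathfrak s\otimes K$. It contains
$\Gamma_0=\langle\ga^r\rangle$ with index two. Multiplying $e$ and $f$ by opposite powers of $y$, we
may assume that $\Gamma_0$ fixes them. We have $K^{\Gamma_0}=\C(w)$ with $w=y^{m/r}$. The
nontrivial element of $\Delta_0/\Gamma_0$ acts on $\C(w)$ as one of the involutions $*$ above.
It sends $e$ to $-cf$ and $f$ to $-c^{-1}e$, for some $c=c^*$. Thus $SL_2(K)^{\Delta_0}=SU_c$.

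By Lemma \ref{su2} we can find $u_0\in SU_c$ which is close to $\exp(ae)$ at $y_0$ and regular outside
$\Delta_0y_0$. We can also require it to be congruent to $1$ to high order at
$Y_0\setminus\Delta_0y_0$ and on the $\Delta$-orbits of the zeros of $b$. Then
$\prod_{l<r}\ga^l(u_0)$ lies in $\UU_b$ and is close to $\exp(ae)$ at $y_0$. This proves the second claim.

By the first claim $\UU$ is dense, so $N$ is normal in $G_F$. By the second claim and
conjugation by the Weyl group, $N$ contains $\exp(Fe_i)$ for some $i$. So it contains the
corresponding $SL_2(F)$. Commutators with the diagonal matrices of this $SL_2(F)$ give
$\exp(Fe_j)$ for each $j$ adjacent to $i$. The diagram is connected, so $N=G_F$.
\end{proof}

\vspace{5mm}
\section{\bf On the classification of real forms}
Fix a conjugation $\om$. We study $\ph\in\GG^\infty$ for which $P_\ph\in\GG$, and we want to find
$g\in\GG$ with $P_g=P_\ph$. In doing so we may replace $\ph$ by $v\ph$ with $\om(v)=v$. We may also
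replace $\ph$ by $\ph g^{-1}$ with $g\in\GG$, since this changes $P_\ph$ into $gP_\ph\om(g)^{-1}$.

\begin{lem}\label{local}
Let $\ph\in\GG^\infty$ with $P_\ph\in\GG$, and let $\Sigma\subset\T$ be finite and $\ga$-stable. There
is $\xi\in(\gd\otimes S)^\ga$ with $\om(\xi)=\xi$ such that, for $y$ near $\Sigma$, $\exp(\xi)\ph$ is a
Laurent polynomial in $x$ whose coefficients are analytic in $y$.
\end{lem}

\begin{proof}
Let $y_0\in\Sigma$, and take $h$ and $\theta$ as in Proposition \ref{standard}. By Lemma \ref{dense} with
$s=1$, we may assume that $\ph$ is as near to $1$ as we like; the elements $h$ depend only on $\om$ and
$\Sigma$. By Lemma \ref{cell}, $h^{-1}P_\ph h=p_+tp_-$ with factors which are regular at $y_0$ and near $1$
there.

Apply (\ref{solve}) with $t_1=\exp(\frac12\log t)$. For $y$ near $y_0$ we get an element $\psi$ near $1$,
polynomial in $x$ and analytic in $y$, with $P_\psi=P_\ph$. Then $\psi\ph^{-1}$ is fixed by $\om$ and is near
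$1$. Multiply its logarithm by a real cutoff function of $y$ and sum over $\langle\ga\rangle$. Doing this for each
orbit in $\Sigma$, with disjoint supports, gives $\xi$.
\end{proof}

\begin{pro}\label{oka}
If $\ph\in\GG^\infty$ and $P_\ph\in\GG$, then $P_\ph=P_g$ for some $g\in\GG$.
\end{pro}

\begin{proof}
Fix $h$ and $\theta$ as in Proposition \ref{standard}, and let $\Sigma$ be the set of poles of $h$ on $\T$. Put
$$s=\prod_{y_j\in\Sigma}\big((y-y_j)(y^{-1}-\bar y_j)\big)^n .$$
Here $n$ is so large that conjugation by $h$ and by $h^{-1}$ on $\End V$, multiplied by $s$, has no pole
on $\T$. We have $s=\bar s=\ga(s)$.

{\it Step 1: a solution in $G_O^\ga$.} By Lemma \ref{local} we may assume that $\ph$ is polynomial in $x$ and
analytic in $y$ near $\Sigma$. By Lemma \ref{interp}, some element of $\GG$ is congruent to $\ph$ modulo $s^2$.
So we may assume $\ph\equiv1$ modulo $s^2$, and then by Lemma \ref{dense} that $\ph=\exp(s^2\eta)$ with $\eta$
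small.

Now $P'=h^{-1}P_\ph h$ lies in $G_O^\ga$, is congruent to $1$ modulo $s$, and is near $1$ in $\GG^\infty$. By Lemma
\ref{cell}, $P'=p_+tp_-\in\Omega_O$ with $t$ uniformly near $1$ on $\T$. By uniqueness, the three factors are
fixed by $\ga$ and congruent to $1$ modulo $s$.

The function $\ell=\log t$ is analytic near $\T$. It satisfies $\ga(\ell)=\ell$, $\theta(\ell)=-\ell$ and
$\ell\equiv0$ modulo $s$. Let $\ell_0$ be the constant term and $\ell_+$ the part of positive degree of its Fourier
series, and put $\ell'=\ell_++\frac12\ell_0$. Then
$$\ga(\ell')=\ell',\qquad\ell'-\theta(\ell')=\ell .$$
Moreover $\exp\ell'\in T(O)$. Indeed, each coordinate of $t$ has winding number zero. It is therefore a constant times
a product of powers of factors $1-y/a$ with $|a|>1$ and $1-a/y$ with $|a|<1$, and $\exp\ell_+$ collects the factors of the
first kind.

Choose $r_0\in T(O)$ which, modulo $s$, equals $\exp(-\ell'/2)$ at one point of each orbit in $\Sigma$ and equals $1$
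at the other points of $\Sigma$. This is possible because a polynomial with given invertible class modulo $s$ has no zero
on $\T$ after we add a general constant multiple of $s$. Put
$$r=\prod_l\ga^l(r_0),\qquad t_1=\exp(\ell')\,r\,\theta(r).$$
Then $t_1\in T(O)^\ga$ and $t_1\theta(t_1)^{-1}=t$. Also $t_1\equiv1$ modulo $s$, because
$\theta(\ell')\equiv\ell'$. So $p_+t_1\equiv1$ modulo $s$, and by the choice of $s$ the element $g$ of (\ref{solve}) lies in
$G_O^\ga$. It satisfies $g^{-1}\om(g)=P_\ph$.

{\it Step 2: removal of the other poles.} Since $\om(g)=gP_\ph$, the finite set of poles of $g$ is stable under $\ga$ and
under $y\mapsto1/\bar y$. Let $y_0$ be a pole with $|y_0|<1$, and let $Y_0$ be its orbit. Let $b$ clear the poles of
conjugation by $h$ outside $Y_0$.

By Theorem \ref{strong} there is $u'\in\UU_b$ so close to $h^{-1}gh$ at $y_0$ that $u^{-1}g$ is regular at $y_0$, where
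$u=hu'h^{-1}$. The element $u$ is fixed by $\ga$ and $\om$ and is regular outside $Y_0$. So $u^{-1}g$ is again a solution. It is
regular on all of $Y_0$ and has no new poles. After finitely many steps we reach a solution in $\GG$.
\end{proof}

We turn to existence. A {\it smooth conjugation} is a smooth family of antilinear involutions of $\gd$, indexed by $\T^2$, which
commutes with $\ga$. Equivalently, it is a real form of the bundle $E(L)$.

\begin{pro}\label{exist}
Every smooth conjugation $\varpi$ is conjugate, by a continuous automorphism of $E(L)$ over $X$, to a conjugation.
\end{pro}

\begin{proof}
We regard $\varpi$ as a family of involutions of $C^\infty(\T,\gd)$ depending on $y\in\T$. It is determined by its restriction
$\varpi_t$ to the arc $y=e^{2\pi it/m}$, $0\le t\le1$, and $\varpi_1=\sg\varpi_0\sg^{-1}$.

{\it Step 1: reduction to a polynomial family.} Each component of the automorphism group of a real simple Lie algebra contains an
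element of finite order. So the real bundle over the circle defined by $\varpi_0$ is the bundle of a real twisted loop algebra. Apply
Lemma \ref{compare}(i) and Proposition \ref{standard}, with trivial $\sg$ and data independent of $y$, and specialize at $y=1$. We find
that $\varpi_0$ is conjugate under $C^\infty(\T,G)$ to an involution $\om_0$ of $\fa$ which exchanges $\fb^\pm$. The group $C^\infty(\T,G)$ is
connected, so the conjugating element extends to an element of $\GG^\infty$. We may thus assume $\varpi_0=\om_0$.

The real bundle over $\T\times[0,1]$ is a product. Hence $\varpi_t=\Ad(\ph_t)^{-1}\om_0\Ad(\ph_t)$ for a path $\ph_t$ in $C^\infty(\T,G)$
with $\ph_0=1$. As $\varpi_1$ is polynomial, so is $\ph_1^{-1}\om_0(\ph_1)$, by Lemma \ref{compare}(ii). By Lemma \ref{local}, again with trivial
$\sg$, there is $\xi=\om_0(\xi)$ such that $\exp(\xi)\ph_1\in G_\C$. Replace $\ph_t$ by $\exp(t\xi)\ph_t$. We can then write
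$\ph_1=\prod\exp(n_j)$ with $n_j\in\fa$ nilpotent.

Put $k_t=\prod\exp(tn_j)$. The path $\ph_t^{-1}k_t$ is $1$ at both ends, so it defines a continuous automorphism of $E(L)$. We may therefore assume
that
$$\varpi_t=\Ad(k_t)^{-1}\om_0\Ad(k_t),$$
where $\varpi$ is now only continuous in $y$.

{\it Step 2: standard position.} We have $\varpi_t(\fb^+)=\Ad\big(k_t^{-1}\om_0(k_t)\big)\fb^-$, and this is $\fb^-$ for $t=0$ and $t=1$. By Lemma
\ref{cell}(i), $k_t^{-1}\om_0(k_t)$ lies in $\Omega_{\C(t)}$. Its first factor $u$ is regular and equal to $1$ at $t=0$ and $t=1$. So $u$ extends to a
$\ga$-invariant function of $y\in\T$. This function is continuous outside a finite $\ga$-stable set $\Sigma$ and meromorphic near $\Sigma$.

The involution $\vartheta=\Ad(u)^{-1}\varpi\Ad(u)$ exchanges $\fb^\pm$. Its permutation $\pi$, as in (\ref{std}), is constant on the arc, and comparing the
two ends shows that $\pi$ commutes with $\sg$. Hence
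$$\vartheta\in T_\ad(\MM)\,\om_0,\qquad\ga\om_0\ga^{-1}\in T_\ad(\C)\,\om_0 .$$
Here $\MM$ is the multiplicative group of functions on $\T$ which are continuous and nowhere zero outside $\Sigma$, and meromorphic near $\Sigma$. We write
$T_\ad(\MM)=\Lambda\otimes\MM$, where $\Lambda$ is the coweight lattice.

{\it Step 3: rational coefficients.} Let $\MM_0=\MM\cap K$ and $Q=\MM/\MM_0$. Let $\mathcal C$ be the space of continuous functions on $\T$ which are analytic near
$\Sigma$. The exponential maps $\mathcal C/\C$ onto $Q$. Its kernel is the free abelian group on the functions $\log(1-y/a)$ with $|a|>1$ and $\log(1-a/y)$ with
$0<|a|<1$. The group $\Delta=\Z/m\times\Z/2$, generated by $\ga$ and complex conjugation, permutes this basis freely. Since $\mathcal C/\C$ is a vector space, it follows
that the $\Delta$-module $\Lambda\otimes Q$ is cohomologically trivial.

The group generated by $T_\ad(\MM)$, $\ga$ and $\om_0$, modulo $T_\ad(\MM_0)$, is an extension of $\Delta$ by $\Lambda\otimes Q$. Each of the pairs $(\ga,\om_0)$ and
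$(\ga,\vartheta)$ splits it. As $H^1(\Delta,\Lambda\otimes Q)=0$, the two splittings are conjugate by some $\tau\in\Lambda\otimes Q$. This $\tau$ is fixed by $\ga$, so it is a
norm for $\langle\ga\rangle$. It is thus represented by $\exp\eta$ with $\eta\in(\hd\otimes\mathcal C)^\ga$. Therefore
$$\theta=\Ad(ue^\eta)^{-1}\varpi\Ad(ue^\eta)\in T_\ad(\MM_0)\,\om_0 .$$
So $\theta$ is an involution of $\fa\otimes K$ which commutes with $\ga$.

By Lemma \ref{interp} there is $h\in G_K^\ga$, regular outside $\Sigma$, such that $\chi=ue^\eta h^{-1}$ has no pole on $\Sigma$. Then $\chi$ is continuous, and
$$\om=\Ad(\chi)^{-1}\varpi\Ad(\chi)=\Ad(h)\,\theta\Ad(h)^{-1}$$
is both continuous on $\T^2$ and rational in $y$. Thus $\om$ is an involution of $\fa\otimes O$.

{\it Step 4: extension over the remaining points.} Let $W$ be the set of $v\in\fa\otimes O$ such that $v$ and $\om(v)$ are regular for $0<|y|<1$. It is a Lie algebra over $R$,
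stable under $\ga$ and $\om$. Choose $f\in\C[y^m]$, with its zeros in the punctured open unit disc, such that $f\bar f$ vanishes at all the poles of $\om$. Then
$$W[1/\bar f\,]=\gd\otimes R[1/\bar f\,],\qquad W[1/f]=\om\big(\gd\otimes R[1/\bar f\,]\big).$$
Since $f$ and $\bar f$ generate the unit ideal, $W$ is a twisted form of $\gd$ over $R$. So $W^\ga$ is a twisted form over $B$, and its bundle is $E(L)$. By Lemma \ref{compare}(i) there is
a $B$-isomorphism $W^\ga\to L$. It carries $\om$ to the required conjugation.
\end{proof}

The classification can now be stated. In it, an isomorphism of bundles may cover any homeomorphism of the base.

\begin{thm}\label{main}
Let $L$ be an fgc centerless Lie torus of nullity two.

(i) Two almost compact real forms $\LL$ and $\LL'$ of $L$ are isomorphic as real Lie algebras, or equivalently conjugate under $\Aut(L)$, if and only if $E(\LL)$ and $E(\LL')$ are isomorphic as
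topological bundles of real Lie algebras.

(ii) A bundle of real Lie algebras over the $2$-torus is isomorphic to $E(\LL)$, for some almost compact real form $\LL$ of $L$, if and only if its complexification is isomorphic to $E(L)$.

(iii) More generally, let $\LL$ be as in (i) and let $\LL'$ be any Lie algebra over $A$ whose complexification is a twisted form of $\gd$ over $B$. If $E(\LL')\cong E(\LL)$, then $\LL'\cong\LL$.
\end{thm}

\begin{proof}
An isomorphism of Lie algebras induces one of centroids, and hence one of bundles. Part (ii) follows from Proposition \ref{exist}. So it remains to prove (iii).

Every homeomorphism of $X$ is homotopic to a group automorphism, and the latter is induced by an automorphism of $A$. After changing the $A$-structure of $\LL'$, we therefore have a smooth
isomorphism $\psi:E(\LL')\to E(\LL)$ over the identity of $X$. Write its complexification as $\Ad(\ph)\circ a$, by Lemma \ref{compare}(i).

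Let $\om$ be the conjugation of $\LL$. The map $a$ carries the conjugation of $\LL'$ to $\Ad(\ph)^{-1}\om\Ad(\ph)=\Ad(P_\ph)\om$. Thus $\Ad(P_\ph)$ is given by Laurent polynomials, and
$P_\ph\in\GG$ by Lemma \ref{compare}(ii). By Proposition \ref{oka}, $P_\ph=P_g$ with $g\in\GG$. Now (\ref{P}) shows that $\Ad(g)\circ a$ maps $\LL'$ onto $\LL$.
\end{proof}

\vspace{5mm}
\section{\bf Cartan decompositions and examples}
Our first application is Cartan's conjugacy theorem.

\begin{cor}\label{compact}
An fgc centerless Lie torus of nullity two has a compact real form, and any two such forms are conjugate.
\end{cor}

\begin{proof}
Existence is given by $\om_c$. The compact forms of $\gd$ make up a contractible space. So any two compact real forms of the bundle $E(L)$ are homotopic, and hence isomorphic. Apply Theorem \ref{main}(i).
\end{proof}

Let $\LL$ be almost compact, with fibre $\fg_0$. A {\it Cartan decomposition} of $\LL$ is a decomposition $\LL=\fk\oplus\fp$ into $A$-submodules which is a Cartan decomposition on every fibre.

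The bundle $E(\LL)$ always has a smooth decomposition $\fk\oplus\fp$ of this kind, unique up to homotopy. It amounts to a reduction of the structure group to a maximal compact subgroup $H$ of $\Aut(\fg_0)$. The center
$\fz$ of $\fk$ has rank one if $\fg_0$ is of Hermitian type, and is zero otherwise. If $\fz$ is a trivial line bundle, it defines a complex structure on $\fp$ up to sign, and we set
$$\kappa(\LL)=\big|\langle c_1(\fp),[X]\rangle\big| .$$
In all other cases we set $\kappa(\LL)=0$.

Let $\rho_1,\rho_2$ be commuting automorphisms of $\fg_0$ of finite order. Consider the trigonometric polynomials $f:\R^2\to\fg_0$, with rational frequencies, on which translation by $2\pi$ in the $j$-th variable acts as $\rho_j$.
We call the algebra they form a {\it real multiloop algebra}.

\begin{thm}\label{cartan}
For an almost compact real form $\LL$ of $L$, the following are equivalent:

(a) $\LL$ has a Cartan decomposition,

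(b) $\kappa(\LL)=0$,

(c) $\LL$ is isomorphic to a real multiloop algebra.

\noindent Up to isomorphism, $L$ has only finitely many such forms.
\end{thm}

\begin{proof}
(c)$\Rightarrow$(a). The finite group $\langle\rho_1,\rho_2\rangle$ commutes with a Cartan involution of $\fg_0$.

(a)$\Rightarrow$(b). We may assume that $\fz$ is a topologically trivial line bundle. As $\operatorname{Pic}B=0$, the module $\fz\otimes\C$ has a generator $z$. On $\fp\otimes\C$ the map $(\ad\,z)^2$ is multiplication by a unit of $B$.
This unit has a continuous square root on $X$, so it is a square in $B$. The eigenbundles of $\ad\,z$ therefore come from projective $B$-modules. Their determinants are trivial, so $\kappa(\LL)=0$.

(b)$\Rightarrow$(c). The principal $H$-bundle of $E(\LL)$ is the mapping torus of a gauge transformation $\rho$ of a bundle over a circle. Consider the connections on the latter, modulo the identity component of the gauge group. They form a
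product of two factors, each stable under $\rho$. The factor coming from $[\fk,\fk]$ is the space of twisted conjugacy classes in a simply connected compact group. It is an alcove, and $\rho$ has a fixed point on it by Brouwer's theorem.

The factor coming from $\fz$ is a point or an affine line, on which $\rho$ acts as a reflection or a translation. The translation case occurs only when $\fz$ is trivial over $X$. Its length is then the integral of the central curvature, which is a
multiple of $\kappa(\LL)$. So $\rho$ has a fixed point on this factor too.

After changing $\rho$ within its component, it therefore preserves a connection. Hence the $H$-bundle is flat. Its two holonomies lie in a compact abelian group, in which they can be deformed to elements of finite order. So $E(\LL)$ is the bundle
of a real multiloop algebra, and Theorem \ref{main}(iii) gives (c).

Finally, there are finitely many $\fg_0$. For each of them the commuting pairs in $H$ form a real algebraic set, which has finitely many components, and the bundle is constant on each component.
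\end{proof}

\begin{cor}\label{toroidal}
The almost compact real forms of $\gd\otimes\C[x^{\pm1},y^{\pm1}]$ which have no Cartan decomposition are classified by the pairs $(\fg_0,n)$, where $\fg_0$ is a real form of $\gd$ of Hermitian type and $n$ is a positive integer.
\end{cor}

\begin{proof}
Here $E(L)$ is trivial. If $\kappa\ne0$, the structure group reduces to the group $H_1$ of elements of $H$ which fix the center of $\fk$ pointwise and are inner on $\gd$. This is the centralizer of a circle in a compact form of $G_\ad$, so it is connected.
The $H_1$-bundles over $X$ are therefore classified by $\pi_1(H_1)$. Those with trivial complexification correspond to the kernel of $\pi_1(H_1)\to\pi_1(G_\ad)$. This kernel is infinite cyclic, and $c_1(\fp)$ is injective on it. Reversing the orientation of $X$
identifies $n$ with $-n$. Apply Theorems \ref{main} and \ref{cartan}.
\end{proof}

\begin{exa}
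Let $L=\mathfrak{sl}_2\otimes R$. For the fibre $\mathfrak{sl}_2(\R)$ we have $H=O(2)$, and the complexification is trivial exactly when $w_2(\fp)=0$. So the almost compact real forms are the following:
the compact form; one form with $\fp$ not orientable; and a series $\LL_n$ $(n\ge0)$ with $\fp$ orientable and $\kappa(\LL_n)=2n$. Here $\LL_0=\mathfrak{sl}_2(A)$, and no $\LL_n$ with $n\geq1$ is a real multiloop algebra.
\end{exa}

\begin{exa}
Let $\gd$ be of type $G_2$, $F_4$ or $E_8$. Then $\Aut(\gd)$ is simply connected and each $\Aut(\fg_0)$ is connected. The fundamental group of $\Aut(\fg_0)$ is trivial for the compact forms and for $F_{4(-20)}$, and it has order two otherwise.
So $\gd\otimes R$ has exactly $3$, $4$ and $5$ almost compact real forms respectively. All of them are real multiloop algebras.
\end{exa}

\end{document}
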